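\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{corA}[thm]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Sha}{\mathrm{I\!I\!I}_{an}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathscr E}
\newcommand{\cS}{\mathscr S}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gp}{\mathfrak p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Pic}{\mathscr P\!ic}

\begin{document}
\title{Gerbes, reducible fibers, and the exact range of duality for genus one fibrations}
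\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The duality conjecture}

A Tate--Shafarevich class of an elliptic fibration $\pi:X\to B$ has two uses. It can reglue $X$ into a genus one fibration, and it can be turned into an $\cO^\times$-gerbe on such a fibration. Donagi and Pantev \cite{DP} use two classes $\alpha,\beta\in\Sha(X)$ in these two ways. When the classes are complementary, that is, when an obstruction in $H^3(B,\cO^\times)$ vanishes, they obtain a gerbe ${}_\alpha X_\beta$ on the fibration $X_\beta$. Their Main Conjecture asserts that the two roles can be exchanged:
\begin{equation}\label{eq-dp}
D^b_1({}_\alpha X_\beta)\;\cong\;D^b_{-1}({}_\beta X_\alpha).
\end{equation}
They prove this for non-isotrivial surfaces over $\PP^1$ with at worst $I_1$ fibers when $\beta$ is torsion. They also prove it for smooth $\pi$ when $H^2(B,\cO^\times)=0$, $\alpha$ is $m$-divisible and $\beta$ is $m$-torsion. They name the general singular fiber as the main obstacle to going further.

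Ben-Bassat \cite{BB} showed that a given relative equivalence can be reglued along compatible twists. He deduced the conjecture in the setting where \cite{DP} constructs the gerbes, in which the fibers are integral. Hartlieb and Shah \cite{HS} recently treated torsors over abelian schemes and compactified Jacobians of integral curves, under a torsion and divisibility condition.

Reducible fibers change the problem. Translations are now only bimeromorphic, so $X_\alpha$ need not be locally isomorphic to $X$. The class $\alpha$ no longer determines a gerbe. Finally, the monodromy along the discriminant permutes the components of a fiber in a way that depends on the twist. We show that this monodromy can destroy the duality, and that it is the only thing that can.

\subsection{Main results: a criterion for duality}

We work with complex manifolds and the analytic topology. A \emph{good fibration} is a proper flat map $f:Y\to B$ of connected complex manifolds whose general fiber is a smooth connected curve of genus one, and such that $K_Y$ is $f$-nef. The symbol $X_\alpha$ denotes any good fibration in the class $\alpha$. These are the relatively minimal good models of \cite[\S2.2]{DP}. They need not be unique or K\"ahler, and our statements concern classes for which they exist.

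We write $D(Y,\ga)$ for the bounded derived category of $\ga$-twisted sheaves with coherent cohomology. An \emph{equivalence over $B$} is a Fourier--Mukai equivalence whose kernel lives on the fiber product. It has \emph{rank $r>0$} if the kernel is a vector bundle of rank $r$ over a dense Zariski open subset of $B$.

Three notions enter the criterion. The first two are made precise in Section~\ref{sec-prelim}.
\begin{itemize}
\item A gerbe $\ga$ on $X_\beta$ \emph{represents} $\alpha$ if its class in $H^1(B,\Pic(X_\beta/B))$ agrees with that of $\alpha$ modulo vertical divisors. For integral fibers and $H^2(B,\cO^\times)=0$ this says that $\ga={}_\alpha X_\beta$.
\item A gerbe is \emph{balanced} if twisted line bundles can be given rational degrees on the components of the Kodaira fibers, invariantly under monodromy. A gerbe whose class in $H^3(Y,\ZZ)$ is torsion is balanced.
\item For a prime divisor $D\subset B$, let $\rho_Y(D)$ be the number of irreducible components of $f^{-1}(D)$. This is the number of monodromy orbits on the components of the Kodaira fiber along $D$.
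\end{itemize}

\begin{thm}\label{thm-A}
Let $\alpha,\beta\in\Sha(X)$, and let $\ga$ be a gerbe on $X_\beta$ that represents $\alpha$. The following are equivalent.
\begin{itemize}
\item[(i)] There are a gerbe $\gb$ on $X_\alpha$ representing $\beta$ and an equivalence over $B$
\[
D(X_\alpha,-\gb)\longrightarrow D(X_\beta,\ga)
\]
whose kernel is the Poincar\'e bundle on the general fibers.
\item[(ii)] The gerbe $\ga$ is balanced, and $\rho_{X_\alpha}(D)=\rho_{X_\beta}(D)$ for every prime divisor $D\subset B$.
\item[(iii)] The gerbe $\ga$ is balanced, and some balanced gerbe on $X_\alpha$ represents $\beta$.
\end{itemize}
If these conditions fail, there is no equivalence over $B$ of positive rank between $D(X_\beta,\ga)$ and any twisted derived category of $X_\alpha$.
\end{thm}

There is no restriction on the dimension, on the singular fibers, on the orders of $\alpha$ and $\beta$, or on the Brauer group of $B$. Call a class \emph{narrow} if it has a cocycle of translations that preserve each component of the general fiber over each divisor. The notion of a complementary pair and the gerbe ${}_\alpha X_\beta$ extend to narrow classes (Section~\ref{ss-proofs}).

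\begin{corA}\label{cor-B}
The duality \eqref{eq-dp} holds, for a suitable gerbe representing $\beta$, for every complementary pair of narrow classes. In particular it holds
\begin{itemize}
\item[(a)] for all $\alpha,\beta$ on every elliptic surface, with arbitrary Kodaira fibers;
\item[(b)] for all complementary $\alpha,\beta$ in any dimension, if the general fiber over each divisor of $B$ is irreducible.
\end{itemize}
The conditions of Theorem~\ref{thm-A} also hold whenever $\ga$ and some gerbe representing $\beta$ have torsion classes in $H^3(-,\ZZ)$.
\end{corA}

On the other hand, the conjecture does not extend to all fibrations with reducible fibers, even when both gerbes exist.

\begin{thm}\label{thm-C}
There are a smooth projective flat relatively minimal elliptic threefold $X$ and a class $\alpha\in\Sha(X)$ of order two with the following properties. The model $X_\alpha$ is smooth and projective, and $\alpha$ is represented by a gerbe on $X$. Yet $D(X_\alpha)$ is not equivalent to $D(X,\ga)$, as a $\CC$-linear triangulated category, for any analytic gerbe $\ga$ on $X$.
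\end{thm}

\subsection{Modularity}

In \cite{DP} the duality is viewed as one element of an action of $\op{SL}(2,\ZZ)$ on pairs of classes. Our method shows which part of an orbit is realized. It also shows that nothing outside the orbit occurs.

\begin{thm}\label{thm-D}
Let $\ga$ be a gerbe on $X_\beta$ that represents $\alpha$, let $Z\to B$ be any good fibration, and let $r>0$. There are a gerbe $\gb$ on $Z$ and an equivalence $D(Z,-\gb)\to D(X_\beta,\ga)$ over $B$ of rank $r$ and fiber degree $e$ if and only if
\begin{itemize}
\item[(i)] $\gcd(r,e)=1$ and $Z$ is a model of $r\alpha+e\beta$; and
\item[(ii)] $\ga$ is balanced and $\rho_Z=\rho_{X_\beta}$.
\end{itemize}
In that case $\gb$ represents $r'\alpha+e'\beta$ whenever $re'-er'=1$.
\end{thm}

\subsection{Multiple fibers}

For surfaces we can pass from $\Sha(X)$ to the whole Weil--Ch\^atelet group.

\begin{thm}\label{thm-E}
Let $\dim B=1$, and let $X_\alpha$, $X_\beta$ be relatively minimal analytic genus one surfaces with Jacobian $X$, possibly with multiple fibers. They carry gerbes $\gb$, $\ga$ and an equivalence $D(X_\alpha,-\gb)\to D(X_\beta,\ga)$ over $B$ whose kernel is the Poincar\'e bundle on the general fibers if and only if $\alpha$ and $\beta$ generate the same subgroup of the local Weil--Ch\^atelet group at every point of $B$.
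\end{thm}

\subsection{Related work and method}

Equivalences for projective elliptic surfaces and threefolds were constructed from moduli of stable sheaves by Bridgeland \cite{Br98} and Bridgeland--Maciocia \cite{BM}. For generic elliptic threefolds see C\u ald\u araru \cite{Ca02} and Morimura \cite{Mo}. Twisted equivalences along $\op{SL}(2,\ZZ)$-orbits, for possibly non-K\"ahler small resolutions, are conjectured in \cite{DKS}. Genus one fibrations whose components have a different monodromy from those of the Jacobian are studied in \cite{AGO}. We claim nothing new for the case already covered by \cite{BB}.

Our manifolds may have no global polarization, and our gerbes may have no twisted vector bundles. We therefore look for a monodromy invariant stability condition along each divisor separately. A dimension count shows that a balanced gerbe forces $\rho_{X_\beta}\le\rho_{X_\alpha}$, and that in the case of equality a general invariant condition has no strictly semistable sheaves. This singles out a kernel in codimension one, and we show that its reflexive extension is an equivalence.

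Several tools are borrowed. The moduli argument on surfaces is Bridgeland's \cite{Br98}. The use of a Cohen--Macaulay kernel follows Arinkin \cite{Ar}. Testing a family of sheaves against an orthogonal vector bundle is an idea of Faltings \cite{Fa}, and the last step of Proposition~\ref{prop-purity} is a variant of an argument of Auslander and Goldman \cite{AG}. We do not treat singular or non-flat models.

Section~\ref{sec-prelim} contains the definitions. Section~\ref{sec-surf} deals with surfaces over a discrete valuation ring, and Section~\ref{sec-CM} with strata of higher codimension. The criterion and its consequences are proved in Section~\ref{sec-dual}, and the counterexample is in Section~\ref{sec-ex}.

\section{Genus one fibrations and their gerbes}\label{sec-prelim}

Let $f:Y\to B$ and $g:Z\to B$ be good fibrations, and put $d=\dim B$. The canonical bundles have degree zero on every curve in a fiber. We write $p,q$ for the projections of $Y\times_BZ$ to $Y$ and $Z$, and we write gerbes additively. An $(\ga\boxtimes\gb)$-twisted complex $P$ on $Y\times_BZ$ defines a functor
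\[
\Phi_P:D(Z,-\gb)\to D(Y,\ga),\qquad \Phi_P(E)=Rp_*(P\otimes^Lq^*E).
\]
We abbreviate ``maximal Cohen--Macaulay'' to MCM.

\subsection{Local models}\label{ss-local}

Since the fibers are curves, $R^2f_*\cO^\times=0$ and $R^1f_*\cO^\times\to R^2f_*\ZZ$ is onto. So near a fiber every gerbe is trivial, there are line bundles of every multidegree, and $f$ is projective.

Let $\Delta\subset B$ be a small closed polydisc and $A=\cO(\Delta)$. The ring $A$ is regular and excellent, and the maps to the rings of smaller polydiscs and to the local rings $\cO_{B,b}$ are regular. Projective spaces over the germ of $\Delta$ and their coherent sheaves are equivalent to projective $A$-schemes and their coherent sheaves, compatibly with cohomology. See \cite{Fr} and \cite[Appendices B, C]{AT}. We use this without comment. The \emph{generic fiber near $b$} is the fiber over the fraction field of $\cO_{B,b}$.

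Let $D\subset B$ be a prime divisor, and let $\gp\subset A$ be a height one prime defining a branch of $D$. The completed strict henselization $V=k[[t]]$ of $A_\gp$ is called a \emph{trait at $D$}. The surface $Y_V$ is regular and relatively minimal. Each component $C$ of its special fiber lies on one irreducible component of $f^{-1}(D)$. We will use the following principle.
\begin{quote}
$(*)$ Suppose that a number is attached to each such $C$ by a rule that is invariant under the Galois group of $k$ over the residue field of $\gp$ and compatible with shrinking $\Delta$. Then the number depends only on the component of $f^{-1}(D)$ on which $C$ lies.
\end{quote}
Indeed, the rule defines a locally constant function on the smooth locus of $f^{-1}(D)_{\rm red}$, and that locus meets each irreducible component in a connected set.

For a sheaf $\cE$ supported on a fiber we write $[\cE]$ for its one-dimensional cycle and $|\cE|$ for the sum of the coefficients of $[\cE]$. Both extend additively to complexes.

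\subsection{Balanced gerbes}

If $E$ is a vertical prime divisor and $L$ is a line bundle, let $\deg_EL$ be the degree of $L$ on a curve $C$ as above that lies on $E$.

\begin{defi}
A gerbe $\ga$ on $Y$ is \emph{balanced} if one can assign a number $\deg_E\tau\in\QQ$ to each $\ga$-twisted line bundle $\tau$ over an open set $f^{-1}(U)$ and each vertical prime divisor $E\subset f^{-1}(U)$, compatibly with restriction, so that
\[
\deg_E(\tau\otimes L)=\deg_E\tau+\deg_EL
\]
for all untwisted line bundles $L$.
\end{defi}

Choose twisted line bundles $\tau_i$ over an open cover of $B$, with $\tau_j=\tau_i\otimes L_{ij}$. If the class of $\ga$ in $H^3(Y,\ZZ)$ is torsion, its image $\{c_1(L_{ij})\}$ in $H^1(B,R^2f_*\QQ)$ is a coboundary $\{\epsilon_j-\epsilon_i\}$. Setting $\deg_E\tau_i=\epsilon_i(C)$ shows that $\ga$ is balanced. If $d=1$ every gerbe is balanced, because the degrees can be chosen one fiber at a time.

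\subsection{Generic dualities}

A possibly twisted coherent sheaf $K$ on $Y\times_UZ$ is a \emph{generic kernel} if, over a dense Zariski open subset of $U$, it is a vector bundle of positive rank whose restrictions $K_z$ to the fibers of $Y$ are simple and pairwise non-isomorphic. By Atiyah's classification the $K_z$ are then stable, of coprime rank $r$ and degree $e$, and are determined by their determinants. So $z\mapsto\det K_z$ identifies a general fiber of $Z$ with $\op{Pic}^e$ of the fiber of $Y$. The bundle $K$ is then universal and defines an equivalence \cite[\S3]{Br98}. The same holds for the generic fibers near every point.

\begin{defi}
A \emph{generic duality} from $Z$ to $(Y,\ga)$ is an open cover $\{U_i\}$ of $B$ with $\ga$-twisted generic kernels $K_i$ on $Y\times_{U_i}Z$, such that on the generic fibers near each point of $U_i\cap U_j$ the kernels $K_i$ and $K_j$ differ by a line bundle pulled back from $Z$.
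\end{defi}

An $(\ga\boxtimes\gb)$-twisted generic kernel on all of $Y\times_BZ$ gives generic dualities in both directions. If $P$ is the kernel of an equivalence over $B$ of positive rank, then $\mathcal H^0(P)$ is such a generic kernel, since $\Phi_P$ preserves the Hom groups between structure sheaves of points.

\begin{lem}\label{lem-bal}
If there is an $(\ga\boxtimes\gb)$-twisted generic kernel $K$ on $Y\times_BZ$, then $\ga$ and $\gb$ are balanced.
\end{lem}

\begin{proof}
Work over a trait, let $F_Z$ be the special fiber of $Z_V$, and let $r$ be the rank of $K$. For a $(-\ga)$-twisted sheaf $\cE$ on the special fiber of $Y_V$ put $\psi(\cE)=|Rq_*(K\otimes^Lp^*\cE)|$. This is additive in $\cE$ and does not depend on a trivialization of $\gb$.

Let $y$ be a closed point, and let $\Gamma$ be a horizontal prime divisor through $y$, of degree $m$ over $V$. The transform of $\cO_\Gamma$ has rank $mr$, so the transform of $\cO_\Gamma/t$ has cycle $mrF_Z$. Hence $\psi(\cO_y)=r|F_Z|$. The numbers
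\[
\deg_C\tau=-\psi(\tau^{-1}|_C)\big/r|F_Z|
\]
therefore satisfy $\deg_C(\tau\otimes L)=\deg_C\tau+\deg_CL$. By $(*)$ they depend only on the divisor containing $C$. The argument for $\gb$ is the same.
\end{proof}

\subsection{Tate--Shafarevich classes}

Let $\cS$ be the sheaf of meromorphic sections of $X\to B$. A fibration $X_\beta$ with $\beta\in\Sha(X)$ has local meromorphic sections. They form an $\cS$-torsor, which we also call $\beta$. Let $\mathscr Q_\beta$ be the quotient of $\Pic(X_\beta/B)$ by the classes of vertical divisors, as in \cite[\S2.3]{DP}. Its stalk at $b$ is the Picard group of the generic fiber near $b$. For a local section $x$ of $\cS$, let $L_x\in\mathscr Q_\beta$ be the class of the divisor $(s+x)-s$, where $s$ is any local section of $\beta$.

\begin{defi}
A gerbe $\ga$ on $X_\beta$ \emph{represents} $\alpha$ if there is a map of sheaves $\sigma\mapsto\tau_\sigma$, from the torsor $\alpha$ to $\ga$-twisted line bundles modulo vertical divisors, with $\tau_{\sigma+x}=\tau_\sigma\otimes L_x$. Equivalently, $\ga$ and $\alpha$ have the same image in $H^1(B,\mathscr Q_\beta)$.
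\end{defi}

We fix such a map, and we measure the degree of a twisted bundle on a general fiber after tensoring with $\tau_\sigma^{-1}$.

\begin{lem}\label{lem-type}
Let $\ga$ represent $\alpha$ on $Y=X_\beta$, and let $r>0$.
\begin{itemize}
\item[(a)] There is a generic duality of rank $r$ and degree $e$ from $Z$ to $(Y,\ga)$ if and only if $\gcd(r,e)=1$ and $Z$ is a model of $r\alpha+e\beta$.
\item[(b)] If it comes from an $(\ga\boxtimes\gb)$-twisted generic kernel $K$, and $re'-er'=1$, then $\gb$ represents $r'\alpha+e'\beta$.
\end{itemize}
\end{lem}

\begin{proof}
The generic fiber near any point is an elliptic curve. For coprime $(r,e)$ its stable twisted bundles have a fine moduli space, and the universal bundle is unique up to a line bundle from the moduli space. The determinant identifies this moduli space with the space of $r\ga$-twisted line bundles of degree $e$. The map $(\sigma,s)\mapsto\tau_\sigma^{r}(es)$ identifies the torsor of such line bundles with $r\alpha+e\beta$. Universal bundles extend to coherent sheaves near each fiber. This proves (a).

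On the generic fibers $\det K$ is the Poincar\'e bundle, up to line bundles from the two factors. By its symmetry, replacing $s$ by $s+x$ multiplies $\det(K|_{s\times Z})$ by $L_x$. Replacing $\sigma$ by $\sigma+x$ multiplies $\det Rq_*(K\otimes\tau_\sigma^{-1})$ by $L_x^{-1}$. The line bundle
\[
\det(K|_{s\times Z})^{e'}\otimes\big(\det Rq_*(K\otimes\tau_\sigma^{-1})\big)^{-r'}
\]
is twisted by $(re'-er')\gb=\gb$. It therefore defines an equivariant map from the torsor $r'\alpha+e'\beta$ to $\gb$-twisted line bundles, which proves (b).
\end{proof}

\section{Surfaces over a trait}\label{sec-surf}

Let $V=k[[t]]$, with $k$ algebraically closed of characteristic zero. Let $S$ and $T$ be regular relatively minimal genus one surfaces over $V$. Multiple fibers are allowed. Let $K_\eta$ be a vector bundle of rank $r$ and fiber degree $e$ on the product of the generic fibers that defines an equivalence $D(T_\eta)\to D(S_\eta)$.

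The \emph{class} of a sheaf $\cE$ supported on the special fiber $F$ of $S$ is $([\cE],\chi(\cE))$. Classes form a lattice $\Lambda_S$, and $K_0(S)_\QQ$ maps onto the dual of $\Lambda_S\otimes\QQ$ by the Euler pairing. Let $\pt$ be the class of a point and put $v=(rF,e)$.

Let $\theta$ be a real linear form on $\Lambda_S$ with $\theta(\pt)=1$ and $\theta(v)=0$. A sheaf of class $v$ is \emph{$\theta$-semistable} if $\theta\le0$ on its subsheaves. It is \emph{$\theta$-stable} if $\theta<0$ on its proper nonzero subsheaves. Such sheaves are pure.

\subsection{Existence of kernels}

\begin{prop}\label{prop-surf}
The bundle $K_\eta$ extends to an MCM sheaf $P$ on $S\times_VT$ that defines an equivalence $D(T)\to D(S)$, and whose fibers $P_z$ over the special fiber of $T$ are $\theta$-semistable of class $v$.
\end{prop}

\begin{proof}
Extend the transform of $\cO_{T_\eta}$ to a class $\mathcal G\in K_0(S)$. Then $\chi(\mathcal G,v)=1$, so $v$ is primitive. There are finitely many cycles $\gamma$ with $0<\gamma<rF$. So there is a rational form $\theta'$, with $\theta'(\pt)=1$ and $\theta'(v)=0$, that is nonzero on all classes with such a cycle and positive on those where $\theta$ is positive. A $\theta'$-semistable sheaf of class $v$ is then $\theta'$-stable and $\theta$-semistable.

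Write $\theta'(\cE)=\chi(\cE)+L\cdot[\cE]$ with $L\in\op{Pic}(S)_\QQ$, and choose a line bundle $H$ with $H-L$ ample. Then $\theta'$-stability of $\cE$ is Simpson stability of $\cE\otimes H$ for the polarization $H-L$. Semistable sheaves with a fixed Hilbert polynomial have a projective relative moduli space over $V$ \cite{Si,La}, and $K_\eta$ embeds $T_\eta$ in it. Let $M$ be the closure. Its closed points are flat limits, so they are stable sheaves $\cE_m$ of class $v$. Since $\chi(\mathcal G,v)=1$, there is a universal sheaf on $S\times_VM$ \cite[\S4.6]{HL}.

By semicontinuity $\op{Hom}(\cE_m,\cE_m\otimes\omega_S)\ne0$, so stability gives $\cE_m\otimes\omega_S\cong\cE_m$. Also $\chi(\cE_m,\cE_{m'})=-(rF)^2=0$. By Serre duality $\op{Ext}^*_S(\cE_m,\cE_{m'})$ vanishes for $m\ne m'$, and has dimensions $1,2,1$ for $m=m'$.

The Kodaira--Spencer map $T_mM\to\op{Ext}^1_S(\cE_m,\cE_m)$ is injective. Indeed, if a first order deformation is trivial as a sheaf on $S$, then $t$ acts on it by zero, and it is a trivial deformation on $F$. Hence $M$ is a regular surface and the map is bijective. By Serre duality $\op{Ext}^2$ is spanned by products of classes in $\op{Ext}^1$. So the integral functor $D(M)\to D(S)$ is fully faithful on the spanning class of closed points, and therefore fully faithful \cite[Theorem~2.3]{Br99}. Its two adjoints have the same kernel, because $\cE_m\otimes\omega_S\cong\cE_m$, and $D(S)$ is indecomposable. It is therefore an equivalence \cite[Theorem~3.3]{Br99}.

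The form $\chi(\cE,\cE)=-[\cE]^2$ is even on $\Lambda_S$, so $M$ contains no $(-1)$-curve. Thus $M=T$. After a twist by a line bundle from $T$, the universal sheaf extends $K_\eta$. It is flat over $T$ with pure fibers, so it is MCM.
\end{proof}

Such a kernel induces an isomorphism $\varphi:\Lambda_T\to\Lambda_S$ with $\varphi(\pt)=v$. If a linear form $w$ kills $v$, we view $w\circ\varphi$ as a function on the components of the special fiber of $T$.

\subsection{A test for stability}

\begin{lem}\label{lem-W}
Let $W$ be a space of rational linear forms on $\Lambda_S$ that kill $v$. Assume that every class killed by $\theta$ is killed by $W$.
\begin{itemize}
\item[(a)] For $w\in W$, the function $w\circ\varphi$ is the same for all kernels $P$ as in Proposition~\ref{prop-surf}. It is unchanged if $K_\eta$ is twisted by a line bundle from $T_\eta$.
\item[(b)] If $w\circ\varphi$ is the constant function $1$ for some $w\in W$, then all fibers $P_z$ are $\theta$-stable.
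\end{itemize}
\end{lem}

\begin{proof}
(a) A twist by a line bundle from $T$ changes $\varphi(\cO_C)$ by a multiple of $v$. This gives the second assertion. For the first, let $P$ and $P'$ be two kernels. After multiplying by a power of $t$ we may assume that $t^NP\subset P'\subset P$. Put $Q=P/P'$, and write $w=\chi(\mathcal G\otimes^L-)$ with $\mathcal G\in K_0(S)_\QQ$. The two values of $w\circ\varphi$ on $C$ differ by the intersection number of $C$ with the cycle of $Rq_*(Q\otimes^Lp^*\mathcal G)$. The multiplicity of this cycle at a generic point $\zeta$ of the special fiber of $T$ is $w(Q_\zeta)$. Here the class of $Q_\zeta$ is computed from a filtration by sheaves on $F_{k(\zeta)}$.

Over $\cO_{T,\zeta}$, the sheaf $Q$ is a quotient of $P/t^NP$ and a subsheaf of $t^{-N}P'/P'$. Both are iterated extensions of $\theta$-semistable sheaves of class $v$. So $\theta(Q_\zeta)$ is both $\ge0$ and $\le0$. Hence $w(Q_\zeta)=0$.

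(b) Let $0\ne\cE\subset P_z$ with $\theta(\cE)=0$. The inverse of $\Phi_P$ is
\[
\Psi=Rq_*(P^\vee\otimes p^*(\omega_S\otimes-))[1],
\]
and $P^\vee$ is MCM, hence flat over $S$. So $\Psi$ takes sheaves to complexes in degrees $-1$ and $0$, and $\mathcal H^{-1}\Psi$ is left exact. Since $\Psi P_z=\cO_z$, the object $\Psi\cE$ is a sheaf. Now $|\Psi\cE|=w(\cE)=0$, so $\Psi\cE$ has finite length $\ell\ge1$. Then $\cE$ has class $\ell v$, which forces $\cE=P_z$.
\end{proof}

We also record the uniqueness of stable extensions.

\begin{rem}\label{rem-lattice}
Consider two flat extensions of $K_\eta$ over $\cO_{T,\zeta}$ with $\theta$-stable special fibers. Rescale one so that it is contained in the other, but not in its multiple by the uniformizer. The induced map of special fibers is nonzero, hence an isomorphism. So the two extensions differ by a power of the uniformizer.
\end{rem}

\section{Cohen--Macaulay kernels}\label{sec-CM}

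In this section we show that strata of codimension at least two in $B$ cause no obstruction.

\subsection{Two criteria for equivalence}

\begin{lem}\label{lem-div}
Let $Y,Z$ be regular schemes, flat and projective of relative dimension one over a regular domain $R$. Let $P$ be an MCM sheaf with full support on $Y\times_RZ$ that defines an equivalence on the generic fibers. The set of primes of $R$ over whose local rings $\Phi_P$ is not an equivalence is closed of pure codimension one. Its formation commutes with base changes that preserve regularity.
\end{lem}

\begin{proof}
The sheaf $P$ is faithfully flat over both factors. Let $H$ be very ample on $Z$. Finitely many consecutive powers $H^i$ generate $D(Z)$, also after base change. We take $i$ so large that $\Phi_P(H^i)$ is a vector bundle that commutes with base change and generates $P\otimes H^i$. The functor is fully faithful exactly when the maps
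\[
R\Gamma(Z,H^{j-i})\longrightarrow R\op{Hom}_Y(\Phi_PH^i,\Phi_PH^j)
\]
are isomorphisms. Both sides are perfect of amplitude $[0,1]$ and commute with base change.

On any fiber, a nonzero section of $H^{j-i}$ induces a nonzero map $P\otimes H^i\to P\otimes H^j$ by faithful flatness, and so a nonzero map of direct images. Thus the map is injective on $H^0$ of every fiber, and its cone has amplitude $[0,1]$. The cone is generically zero, so it is locally a square matrix, and its support is the zero locus of a determinant.

The same argument applies to the left adjoint, whose kernel is a shift of the MCM sheaf $P^\vee\otimes\omega_{Y/R}$. A functor is an equivalence exactly when it and its left adjoint are fully faithful.
\end{proof}

\begin{lem}\label{lem-an}
Let $Y,Z$ be good fibrations and $P$ an $(\ga\boxtimes\gb)$-twisted coherent sheaf on $Y\times_BZ$. If $P$ defines an equivalence over $\widehat\cO_{B,b}$ for every $b\in B$, then $\Phi_P:D(Z,-\gb)\to D(Y,\ga)$ is an equivalence.
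\end{lem}

\begin{proof}
View $P$ as a perfect complex on $Y\times Z$ with support proper over both factors. By relative duality \cite{RRV}, $\Phi=\Phi_P$ has a left adjoint $\Phi^L$ and a right adjoint $\Phi^R$, given by the usual kernels; see \cite[Chapter~2]{Ca00} for twisted sheaves. On objects supported on a fiber these functors can be computed over $\widehat\cO_{B,b}$. So the counit $\Phi^L\Phi\cO_z\to\cO_z$ is an isomorphism for all $z\in Z$, and $\Phi\Phi^L\cO_y\cong\cO_y$ for all $y\in Y$.

An object that receives no map from any shift of the structure sheaf of a point is zero. By the first statement this applies to the cone of $E\to\Phi^R\Phi E$, so $\Phi$ is fully faithful. By the second it then applies to the cone of $\Phi\Phi^RE'\to E'$, so $\Phi$ is essentially surjective.
\end{proof}

\subsection{Smooth slices}

\begin{lem}\label{lem-slice}
Let $f:Y\to B$ be a good fibration with local meromorphic sections, $d\ge2$, and $b\in B$. In local coordinates $t_1,\dots,t_d$ centered at $b$, a general linear plane through $b$ has smooth preimage near $F=f^{-1}(b)$.
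\end{lem}

\begin{proof}
There are no multiple fibers over divisors. By Kodaira's canonical bundle formula and Hartogs' theorem, $\omega_{Y/B}$ has a generator $\omega$ near $F$. The generic fiber near $b$ is an elliptic curve $y^2=4x^3-g_2x-g_3$ with $\omega=dx/y$. This equation is integral and minimal at every height one prime, so $g_2,g_3\in\cO_{B,b}$.

We claim that $\op{ord}_bg_2<4$ or $\op{ord}_bg_3<6$. Suppose not. The substitution
\[
t_1=s,\qquad t_i=su_i\ \ (i\ge2),\qquad x=s^2x',\qquad y=s^3y'
\]
gives a Weierstrass fibration over a chart of the blow-up of $b$. Along its divisor $\{s=0\}$ the form $\omega\wedge dt_1\wedge\dots\wedge dt_d$ vanishes to order $d-2$. But this form generates $K_Y$, and the center of the divisor on $Y$ lies in $F$, which has codimension $d$. As $Y$ is smooth, the order must be at least $d-1$. This proves the claim.

Let $\ell$ be a general line through $b$, with coordinate $t$. By the claim the Weierstrass equation stays minimal on $\ell$, so it defines a surface with Du Val singularities. The reduced Gorenstein surface $f^{-1}(\ell)$ is bimeromorphic to it. The generator $\omega\wedge dt$ of the dualizing sheaf of $f^{-1}(\ell)$ is therefore holomorphic on a resolution. Hence $f^{-1}(\ell)$ is normal with Du Val singularities.

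It follows that $\op{im}(df_y)+T_b\ell=T_bB$ for all $y\in F$ outside a finite set. At the points of this set the sum is a hyperplane, since the embedding dimension is three. A plane that contains $\ell$ and lies in none of these hyperplanes is transversal to $f$ along $F$. Transversality is a Zariski open condition on the plane.
\end{proof}

\subsection{Extension from codimension one}

\begin{prop}\label{prop-purity}
Let $Y,Z$ be good fibrations. Assume that $d\le2$, or that both have local meromorphic sections. Put $R=\widehat\cO_{B,b}$. Let $P$ be a reflexive sheaf of positive rank on $Y\times_RZ$ that is MCM and defines an equivalence over every prime of $R$ of height at most one. Then $P$ is MCM and defines an equivalence over $R$.
\end{prop}

\begin{proof}
We may assume $d\ge2$. By Lemma~\ref{lem-div} it suffices to show that $P$ is MCM. It is MCM, and so defines an equivalence $\Phi$, over the complement $B^\circ$ of a closed set of codimension at least two in $\op{Spec}R$. Choose a general plane $B_2\subset\op{Spec}R$, or $B_2=\op{Spec}R$ if $d=2$. By Lemma~\ref{lem-slice} its preimages $Y_2,Z_2$ are regular threefolds. The punctured plane $B_2^*$ lies in $B^\circ$, so $\Phi$ gives an equivalence between the preimages $Z_2^*$ and $Y_2^*$.

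Let $F$ and $F_Z$ be the closed fibers, and fix a closed point $z\in F_Z$. We show that $P$ is MCM along $F\times\{z\}$. A \emph{multisection} will mean an effective divisor in $Z_2$ that is finite over $B_2$.

\medskip\noindent\emph{Step 1: vector bundles on $Y_2$.}
If $\Gamma$ is a multisection, then $\Phi(\cO_\Gamma)$ is a vector bundle on $Y_2^*$. Let $G_\Gamma$ be its reflexive extension to $Y_2$. We claim that $G_\Gamma$ is locally free.

Choose a nonempty multisection $\Gamma'$ disjoint from $\Gamma$. An extension of $G_\Gamma$ by $G_{\Gamma'}$ is reflexive, so it splits if it splits on $Y_2^*$. But there $\op{Ext}^1(G_\Gamma,G_{\Gamma'})=\op{Ext}^1(\cO_\Gamma,\cO_{\Gamma'})=0$. Thus $\op{Ext}^1_{Y_2}(G_\Gamma,G_{\Gamma'})=0$. Coherent sheaves on $Y_2$ have no $H^2$, so the sheaf $\mathcal Ext^1(G_\Gamma,G_{\Gamma'})$ has no sections. It has finite support, so it is zero. A reflexive sheaf on a regular threefold has projective dimension at most one. Hence
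\[
0=\mathcal Ext^1(G_\Gamma,G_{\Gamma'})=\mathcal Ext^1(G_\Gamma,\cO)\otimes G_{\Gamma'} ,
\]
and $G_\Gamma$ is locally free.

\medskip\noindent\emph{Step 2: classes orthogonal to these bundles.}
Let $\Lambda$ be the lattice of classes $([\cE],\chi(\cE))$ of sheaves on $F$. Put $v=(rF,e)$, where $r$ and $e$ are the rank and fiber degree of $P$. The Euler pairing of $K_0(Y_2)$ with $\Lambda$ depends only on rank and determinant, so it factors through $K_0(Y_2^*)$. It has no kernel in $\Lambda$.

The group $K_0(Z_2)$ is generated by line bundles. Indeed, a globally generated bundle of rank at least two has a nowhere vanishing section, since $F_Z$ is a curve. Every line bundle has the form $\cO(\Gamma-\Gamma')$ with disjoint multisections that avoid $z$, and then its class is $[\cO]+[\cO_\Gamma]-[\cO_{\Gamma'}]$. So $K_0(Y_2^*)\cong K_0(Z_2^*)$ is generated by $\Phi(\cO)$ and the $G_\Gamma$ with $z\notin\Gamma$.

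On the generic fiber we compute $\chi(\Phi(\cO),v)=1$ and $\chi(G_\Gamma,v)=0$. Consequently a class orthogonal to all these $G_\Gamma$ lies in $\ZZ v$. Since $\Lambda$ has finite rank, finitely many multisections $\Gamma_1,\dots,\Gamma_n$ avoiding $z$ already have this property.

\medskip\noindent\emph{Step 3: lifting.}
Each $G_{\Gamma_i}$ extends to a vector bundle $G_i$ on $Y$, because the obstructions lie in $H^2$ and $R$ is complete. Put $G=\bigoplus G_i$. Over $B^\circ$ the complex $Rq_*(p^*G^\vee\otimes P)$ is perfect of amplitude $[0,1]$. Its restriction to $Z_2^*$ is dual to $\Phi^{-1}G=\bigoplus\cO_{\Gamma_i}$. So its support is a divisor that meets $Z_2^*$ in $\bigcup\Gamma_i$.

Let $\Theta$ be the closure of this divisor in the regular scheme $Z$. Every component of $\Theta\cap Z_2$ has dimension at least two. It is therefore not contained in $F_Z$, and so lies in $\bigcup\Gamma_i$. Hence $z\notin\Theta$.

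\medskip\noindent\emph{Step 4: freeness.}
Put $O=\widehat\cO_{Z,z}$, and choose a finite map $h:Y\to\PP^1_R$. The sheaf $h_*(G^\vee\otimes P)$ on $\PP^1_O$ is reflexive. Over $B^\circ$ it is flat over $\op{Spec}O$, and by Step~3 its fibers have no cohomology. It follows that
\[
h_*(G^\vee\otimes P)=\cO(-1)\boxtimes N
\]
for a reflexive $O$-module $N$, of rank $\nu$ say. It suffices to prove that $N$ is free.

Choose a general arc $O\to\CC[[\varepsilon]]$ through $z$. Let $N'$ be $N\otimes_O\CC[[\varepsilon]]$ modulo torsion, and put $N_0=N'/\varepsilon N'$. The algebra $\op{End}_O(N)$ acts on $N'$ and $N_0$. The sheaf of algebras $\mathscr A=h_*\mathcal End(G^\vee)$ acts on $\cO(-1)\boxtimes N$ through $\cO_{\PP^1}\boxtimes\op{End}_O(N)$. So it also acts on $\cO(-1)\boxtimes N'$. By Morita equivalence this $\mathscr A$-module is $h_*(G^\vee\otimes\cE)$, where $\cE$ is a flat family over the arc whose generic member is the fiber of $P$. Its special member $\cE_0$ has class $v$.

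A subspace $N_1\subset N_0$ invariant under $\op{End}_O(N)$ gives an $\mathscr A$-submodule $\cO(-1)\otimes N_1$, and hence a subsheaf $\cE_1\subset\cE_0$. The sheaf $G^\vee\otimes\cE_1$ has no cohomology, so $\chi(G_i,\cE_1)=0$ for every $i$. By Step~2 the class of $\cE_1$ lies in $\ZZ v$. Thus $N_1=0$ or $N_1=N_0$. By Burnside's theorem $\op{End}_O(N)$ maps onto $\op{End}(N_0)=M_\nu(\CC)$.

Since $O$ is complete, the $\nu$ diagonal idempotents lift to orthogonal idempotents of $\op{End}_O(N)$. So $N$ is a direct sum of $\nu$ reflexive modules of rank one. These are free, because $O$ is factorial.
\end{proof}

\section{Duality}\label{sec-dual}

\subsection{The monodromy criterion}

\begin{theo}\label{theo-main}
Let $Y,Z$ be good fibrations, and let $\{K_i\}$ be a generic duality from $Z$ to $(Y,\ga)$.
\begin{itemize}
\item[(a)] If $\ga$ is balanced, then $\rho_Y(D)\le\rho_Z(D)$ for every prime divisor $D\subset B$.
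\item[(b)] If there is an equivalence $D(Z,-\gb)\to D(Y,\ga)$ over $B$ of positive rank, then $\ga$ and $\gb$ are balanced and $\rho_Y=\rho_Z$.
\item[(c)] Assume that $d\le2$, or that $Y$ and $Z$ have local meromorphic sections. If $\ga$ is balanced and $\rho_Y=\rho_Z$, then there are a gerbe $\gb$ on $Z$ and an $(\ga\boxtimes\gb)$-twisted MCM sheaf $P$ on $Y\times_BZ$ that defines an equivalence. On the generic fibers near each point, $P$ agrees with the $K_i$ up to line bundles from $Z$.
\end{itemize}
\end{theo}

\begin{proof}
(a) Fix degrees $\deg_E\tau$ for $\ga$. Let $E_1,\dots,E_\rho$ be the components of $f^{-1}(D)$, where $\rho=\rho_Y(D)$. Fix real numbers $c_1,\dots,c_\rho$ such that $1,c_1,\dots,c_\rho$ are linearly independent over $\QQ$.

Let $V$ be a trait at $D$, and put $S=Y_V$ and $T=Z_V$. For a twisted sheaf $\cE$ on the special fiber of $S$, with $[\cE]=\sum n_CC$, the number
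\[
\chi_\ga(\cE)=\chi(\cE\otimes\tau^{-1})+\sum n_C\deg_C\tau
\]
does not depend on the local twisted line bundle $\tau$. Choose $\mu\in\QQ$ so that the form $w_0=\chi_\ga-\mu|\cdot|$ kills $v$, and set
\[
w_j(\cE)=E_j\cdot[\cE],\qquad W=\langle w_0,w_1,\dots,w_\rho\rangle_\QQ,\qquad \theta=w_0+\sum_jc_jw_j .
\]
Then $\theta(\pt)=1$, all these forms kill $v$, and a class killed by $\theta$ is killed by $W$. By Zariski's lemma, $w_1,\dots,w_\rho$ satisfy exactly one linear relation, given by the whole fiber. They kill $\pt$ and $w_0$ does not. So $\dim W=\rho$.

Apply Proposition~\ref{prop-surf}. By Lemma~\ref{lem-W}(a), each function $w_j\circ\varphi$ depends only on $\theta$ and on the generic duality. It is therefore Galois invariant and compatible with shrinking $\Delta$. By $(*)$ its value on a curve depends only on the component of $g^{-1}(D)$ on which the curve lies. Functions with this property form a space $W'$ of dimension $\rho_Z(D)$, and we have obtained an injection
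\begin{equation}\label{eq-inj}
W\hookrightarrow W',\qquad w\mapsto w\circ\varphi .
\end{equation}
This proves (a).

(b) The kernel gives a generic kernel on all of $Y\times_BZ$. By Lemma~\ref{lem-bal} both gerbes are balanced. Now apply (a) in both directions.

(c) Fix the numbers $c_j$, and hence $\theta$, for each $D$ once and for all. The map \eqref{eq-inj} is now bijective, so its image contains the constant function $1$. By Lemma~\ref{lem-W}(b), the kernels of Proposition~\ref{prop-surf} have $\theta$-stable fibers over every trait.

We first construct $P$ over a small polydisc $\Delta\subset U_i$ with ring $A$. Let $K$ be the reflexive hull of $K_i$ on the Gorenstein scheme $Y\times_AZ$. Let $\gp\subset A$ be a height one prime and $V$ its trait. By Remark~\ref{rem-lattice}, the kernel with $\theta$-stable fibers over $V$ is unique up to twists by vertical divisors of $T$. Among these twists there is a largest one contained in $K_V$; the condition can be tested at the generic points of the special fiber of $T$. This subsheaf is Galois invariant and contains $t^NK_V$ for some $N$. Hence it descends to a subsheaf $P_\gp\subset K_\gp$ over $A_\gp$. By faithful flatness and Lemma~\ref{lem-div}, $P_\gp$ is MCM and defines an equivalence.

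We have $P_\gp=K_\gp$ for all but finitely many $\gp$. Define
\[
P=\ker\Big(K\longrightarrow\bigoplus_\gp K_\gp/P_\gp\Big).
\]
The associated points of $K/P$ have codimension one, so $P$ is reflexive. For $b$ in the interior of $\Delta$, Proposition~\ref{prop-purity} shows that $P$ is MCM and defines an equivalence over $\widehat\cO_{B,b}$.

It remains to glue. Let $P_1,P_2$ be two sheaves obtained in this way near a point $b$. On the generic fibers near $b$ they differ by a line bundle from $Z$, and this line bundle extends because $Z$ is smooth. At each vertical prime divisor of $Z$ both have $\theta$-stable fibers, for the same $\theta$. By Remark~\ref{rem-lattice} we can correct the line bundle by a vertical divisor so that the two sheaves agree in codimension one. Since they are reflexive, they then agree everywhere.

Moreover $q_*\mathcal End(P_1)=\cO_Z$, because it is a finite torsion free algebra of rank one over a normal space. So $M_{12}=q_*\mathcal Hom(P_2,P_1)$ is a line bundle, and $P_2\otimes q^*M_{12}\to P_1$ is an isomorphism. Composition gives associative isomorphisms $M_{12}\otimes M_{23}\cong M_{13}$. These data define a gerbe $\gb$ on $Z$, and the local sheaves form an $(\ga\boxtimes\gb)$-twisted sheaf $P$. It defines an equivalence by Lemma~\ref{lem-an}.
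\end{proof}

\subsection{Proofs of the main results}\label{ss-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-D}]
An equivalence of rank $r$ and degree $e$ gives a generic duality. So (i) holds by Lemma~\ref{lem-type}(a), and (ii) by Theorem~\ref{theo-main}(b). Conversely, under (i) Lemma~\ref{lem-type}(a) provides a generic duality, and both fibrations have local meromorphic sections. Under (ii), Theorem~\ref{theo-main}(c) extends it to an equivalence. The last assertion is Lemma~\ref{lem-type}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Theorem~\ref{thm-D} with $(r,e,r',e')=(1,0,0,1)$ gives (ii)$\Rightarrow$(i). The implication (i)$\Rightarrow$(iii) is Lemma~\ref{lem-bal}. Under (iii), Lemma~\ref{lem-type}(a) gives generic dualities in both directions, and two applications of Theorem~\ref{theo-main}(a) give (ii). The last assertion is Theorem~\ref{theo-main}(b).
\end{proof}

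\begin{proof}[Proof of Corollary~\ref{cor-B}]
Let $\cS^0\subset\cS$ consist of the meromorphic sections that meet the identity component of the general fiber over each divisor. The narrow classes are those that come from $H^1(B,\cS^0)$. For $x\in\cS^0$, the divisor $(s+x)-s$ on $X_\beta$ has $\deg_E=0$ for every vertical prime divisor $E$. By Zariski's lemma, $L_x$ has only one lift to $\Pic(X_\beta/B)$ with this property. We obtain a homomorphism $\cS^0\to\Pic(X_\beta/B)$.

A lift of $\alpha$ to $H^1(B,\cS^0)$ thus gives a class in $H^1(B,\Pic(X_\beta/B))$. We call $\alpha$ and $\beta$ \emph{complementary} if, for some lift, the Leray differential of this class in $H^3(B,\cO^\times)$ vanishes. The class then comes from a gerbe $\ga={}_\alpha X_\beta$, which represents $\alpha$. For integral fibers these are the definitions of \cite[\S2.3]{DP}.

The gerbe $\ga$ has local twisted line bundles $\tau_i$ whose ratios have $\deg_E=0$ for all $E$. Putting $\deg_E\tau_i=0$ shows that it is balanced. Next, narrow cocycles give local identifications of $X_\alpha$ with $X_\beta$ in codimension one, and these differ on overlaps by translations that preserve each fiber component. So $\rho_{X_\alpha}=\rho_{X_\beta}$, and Theorem~\ref{thm-A} applies.

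In case (b) we have $\cS^0=\cS$. In case (a) the sheaf $\cS/\cS^0$ has discrete support and $H^3(B,\cO^\times)=0$, so all classes are narrow and all pairs are complementary. The last assertion of the corollary is condition (iii) of Theorem~\ref{thm-A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-E}]
Write $\alpha_b,\beta_b$ for the classes of the generic fibers near $b$. Near $b$, a Poincar\'e kernel identifies $X_\alpha$ with some $\op{Pic}^k(X_\beta)$, and $X_\beta$ with some $\op{Pic}^{k'}(X_\alpha)$. So $\alpha_b=k\beta_b$ and $\beta_b=k'\alpha_b$.

Conversely, suppose that $\alpha_b=k_b\beta_b$, with $k_b$ prime to the order of $\beta_b$. The fraction field of $\cO_{B,b}$ has trivial Brauer group, so this order is the index of the generic fiber of $X_\beta$ near $b$. Hence $\op{Pic}^{k_b}$ of that curve is a fine moduli space.

Cover $B$ by discs $U_i$, with no singular or multiple fiber over an overlap, on which we have meromorphic isomorphisms of torsors $X_\alpha\cong\op{Pic}^{k_i}(X_\beta)$ and universal line bundles. On overlaps the isomorphisms differ by tensoring with sections $L_{ij}$ of $\Pic(X_\beta/B)$. These form a cocycle, which comes from a gerbe $\ga$ because $H^3(B,\cO^\times)=0$. The universal line bundles then form a generic duality from $X_\alpha$ to $(X_\beta,\ga)$.

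As $d=1$, the gerbe is balanced. The isomorphisms $\varphi$ of Section~\ref{sec-surf} show that corresponding fibers have the same number of components. Theorem~\ref{theo-main}(c) now applies.
\end{proof}

\section{A counterexample}\label{sec-ex}

Let $S\to\PP^1$ be the rational elliptic surface
\[
y^2=x(x^2+a_2x+a_4),
\]
with general forms $a_2,a_4$ of degrees $2$ and $4$. It has four fibers of type $I_1$, and four of type $I_2$ over the zeros of $a_4$. The section $x_0=(0,0)$ has order two. Translation by $x_0$ is an involution $\iota$ of $S$ that exchanges the two components of each $I_2$ fiber.

Let $J'\to J$ be an isogeny of elliptic curves with kernel $\{0,\epsilon\}$, and put
\[
B=\PP^1\times J,\qquad X=S\times J,\qquad X_\alpha=(S\times J')/\langle(\iota,\,+\epsilon)\rangle .
\]
Both are smooth projective good fibrations over $B$. The class $\alpha$ is the image of $[J']\in H^1(J,\ZZ/2)$ under the map $\ZZ/2\to\cS$ given by $x_0$.

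\begin{proof}[Proof of Theorem~\ref{thm-C}]
Lift $[J']$ to an integral \v Cech cocycle $\{n_{ij}\}$ on $J$, and let $L$ be the line bundle on $S$ given by the difference of $x_0$ and the zero section. The line bundles $L^{n_{ij}}$ define a gerbe on $X$ that represents $\alpha$. The trivial gerbe on $X_\alpha$ represents $0$. So both gerbes exist for the pair $(\alpha,0)$.

Suppose that $D(X,\ga)\cong D(X_\alpha)$ for some gerbe $\ga$. The determinant of an $\ga$-twisted coherent sheaf of rank $r$ trivializes $r\ga$. If $\ga$ has infinite order, every object of $D(X,\ga)$ is therefore supported on a proper subset, and so is orthogonal to the structure sheaf of some point. This is impossible, since $D(X_\alpha)$ has a generator.

So $\ga$ is torsion. It is then algebraic, and it comes from an Azumaya algebra by Gabber's theorem \cite{dJ}. An exact $\CC$-linear equivalence between twisted derived categories of smooth projective varieties has a kernel \cite{CS}, and so it preserves Hochschild homology. In characteristic zero an Azumaya algebra on $X$ has the same Hochschild homology as $X$ \cite{TV}. By the Hochschild--Kostant--Rosenberg theorem and Hodge theory, $X$ and $X_\alpha$ have the same sum of Betti numbers. But
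\[
H^*(X,\QQ)=H^*(S,\QQ)\otimes H^*(J,\QQ),\qquad
H^*(X_\alpha,\QQ)=H^*(S,\QQ)^\iota\otimes H^*(J',\QQ),
\]
and $\iota$ acts nontrivially on $H^2(S,\QQ)$. This is a contradiction. It also shows that $\alpha\ne0$.
\end{proof}

\begin{rem}
Let $D=\{c\}\times J$, where $a_4(c)=0$. Then $\rho_X(D)=2$ and $\rho_{X_\alpha}(D)=1$. By Theorem~\ref{thm-A}, no choice of gerbes on the two sides gives a duality over $B$. This remains true over $\CC\times J$, where $\CC\subset\PP^1$ contains $c$, and this base has $H^2(\cO^\times)=0$. By Theorem~\ref{thm-D}, the untwisted $X_\alpha$ has a partner of rank $r$ and degree $e$, for coprime $r$ and $e$, exactly when $e$ is odd. So the modular symmetry is cut down by a congruence condition.
\end{rem}

\begin{rem}
The two conditions in Theorem~\ref{thm-A}(ii) are independent. The trivial gerbe on $X_\alpha$ is balanced, but the numbers of components differ. In the other direction take $\alpha=\beta=0$, and let $C\subset S$ be a component of an $I_2$ fiber. The gerbe on $X$ defined by the line bundles $\cO(n_{ij}C)$ represents $0$. It is not balanced, because $\{n_{ij}\}$ is nonzero in $H^1(J,\QQ)$.
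\end{rem}

\end{document}
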